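\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The Boussinesq limit of the Vlasov--Navier--Stokes system for weak solutions of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Vlasov--Navier--Stokes system with gravity as the Stokes number $\eps$ tends to zero. In the half-space, weak solutions issued from any admissible datum of finite energy converge, along a subsequence and for all times, to a Leray solution of a Boussinesq--Navier--Stokes type system. This removes the smallness and regularity assumptions from a theorem of Ertzbischoff. We also obtain a global limit for large data in the whole space. As long as the limit is regular, the error is of order $\eps$. This order is optimal, and in the half-space the estimate is uniform in time for decaying data. The proofs rest on one fact: in an incompressible flow with square-integrable gradient, all the particles except a mass $O(\eps)$ keep a bounded density.
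\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be the half-space $\R^3_+=\{x_3>0\}$ or the whole space $\R^3$, and let $0<\eps<1$. A dilute cloud of particles settling in a viscous fluid is described by
\begin{equation}\label{VNS}\tag{VNS$_\eps$}
\left\{\begin{aligned}
&\partial_t f_\eps+v\cdot\nabla_x f_\eps+\tfrac1\eps\dv_v[f_\eps(u_\eps-v-e_3)]=0,\\
&\partial_t u_\eps+(u_\eps\cdot\nabla)u_\eps-\Delta u_\eps+\nabla p_\eps=F_\eps:=\int_{\R^3}f_\eps\,(v-u_\eps)\dd v,\qquad \dv u_\eps=0 .
\end{aligned}\right.
\end{equation}
Here $f_\eps(t,x,v)$ is the distribution of the particles, $\rho_\eps=\int f_\eps\dd v$ is their density, $u_\eps$ is the fluid velocity and $F_\eps$ is the Brinkman force. In the half-space, the fluid sticks to the wall and the particles are absorbed by it:
\[
u_\eps=0\ \text{ on }\{x_3=0\},\qquad f_\eps=0\ \text{ on }\{x_3=0,\ v_3>0\}.
\]
The expected limit as $\eps\to0$ is
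\begin{equation}\label{BNS}\tag{BNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv[\rho(u-e_3)]=0,\\
&\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla p=-\rho e_3,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0 .
\end{aligned}\right.
\end{equation}
Answering a question of Han-Kwan and Michel \cite{HKM}, Ertzbischoff \cite{E2} justified this limit for all times in the half-space, for small, regular and decaying data. His error bound is of order $\eps^{1/2}$, with a constant that grows exponentially in time. He left two problems open \cite[Section 1.3]{E2}: to treat weak solutions without smallness or regularity, and to treat the whole space. We address both. In the half-space, the simplest form of our result is the following.

\begin{theorem}\label{thm:intro}
Let $\Omega=\R^3_+$, $u^0\in L^2_{\dv}(\Omega)$, and $0\le f^0\in L^\infty$ with $(1+x_3+|v|^2)f^0\in L^1$. For each $\eps$, let $(u_\eps,f_\eps)$ be any weak solution of \eqref{VNS} with datum $(u^0,f^0)$. Then, along a subsequence,
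\[
u_\eps\to u\ \text{ in }L^2_{\rm loc}([0,\infty)\times\overline\Omega),\qquad
\rho_\eps\to\rho\ \text{ in }L^\infty(0,\infty;L^1(\Omega)),
\]
where $(\rho,u)$ is a global Leray solution of \eqref{BNS} with datum $(\int f^0\dd v,\,u^0)$.
\end{theorem}

\subsection{The formal limit}
A particle obeys $\dot X=V$ and $\eps\dot V=u_\eps(t,X)-e_3-V$. Dropping the inertia gives $V=u-e_3$. The density is then transported by $u-e_3$, and the Brinkman force reduces to the weight $-\rho e_3$. Since $u-e_3$ points out of $\R^3_+$ on the wall, $\rho$ needs no boundary condition.

\subsection{Definitions and notation}
Functions on $\Omega$ are extended by zero to $\R^3$. We write $\|\cdot\|_p$ for Lebesgue norms, $B_R$ for balls of $\R^3$, and $z=(x,v)$. The spaces $L^2_{\dv}$ and $H^1_{0,\dv}$ are the closures of the divergence-free test fields on $\Omega$, and $\mathbb P$ is the Leray projection. Matrices carry the Frobenius norm. The density of the image of the measure $h\dd z$ under a map $\Psi$ is denoted by $\Psi_\#h$, and
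\[
\|h\|_{1,p}:=\int_{\R^3}\|h(\cdot,v)\|_{L^p_x}\dd v .
\]
The kinetic energy and the dissipation are
\[
E_\eps=\frac12\|u_\eps\|_2^2+\frac\eps2\int|v|^2f_\eps\dd z,\qquad
D_\eps=\|\nabla u_\eps\|_2^2+\int|v-u_\eps|^2f_\eps\dd z .
\]
In the half-space, the total energy is $\mathcal E_\eps=E_\eps+\int x_3\rho_\eps\dd x$.

\begin{definition}
Let $u^0_\eps\in L^2_{\dv}$ and $0\le f^0_\eps\in L^1\cap L^\infty$ with $|v|^2f^0_\eps\in L^1$. A \emph{weak solution} of \eqref{VNS} with this datum is a pair
\[
u_\eps\in C_w(\R_+;L^2_{\dv})\cap L^2_{\rm loc}(\R_+;H^1_{0,\dv}),\qquad 0\le f_\eps\in L^\infty_{\rm loc}(\R_+;L^1\cap L^\infty),
\]
with $E_\eps\in L^\infty_{\rm loc}$ and $D_\eps\in L^1_{\rm loc}$, which solves the fluid equation in the usual weak sense and the Vlasov equation in the renormalized sense, and which satisfies, for all $t\ge0$,
\begin{align}
\frac12\|u_\eps(t)\|_2^2+\int_0^t\|\nabla u_\eps\|_2^2&\le\frac12\|u^0_\eps\|_2^2+\int_0^t\!\!\int F_\eps\cdot u_\eps,\label{E1}\\
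E_\eps(t)+\int_0^tD_\eps&\le E_\eps(0)-\int_0^t\!\!\int v_3f_\eps .\label{E2}
\end{align}
\end{definition}

This class contains the solutions considered in \cite{E2}, which are constructed in \cite[Appendix]{E1}. Our results apply to every weak solution, however it was obtained.

For $u\in L^2_{\rm loc}(\R_+;H^1_{0,\dv})$, let $\Phi_t$ be the DiPerna--Lions flow of $u-e_3$ on $\R^3$. It preserves the Lebesgue measure.

\begin{definition}
A \emph{weak solution} of \eqref{BNS} with $\rho^0\in L^1$ is a pair $(\rho,u)$ such that $u\in C_w(L^2_{\dv})\cap L^2_{\rm loc}(H^1_{0,\dv})$ solves the fluid equation weakly and $\rho(t)=\one_\Omega\Phi_{t\#}\rho^0$. (If $\rho^0\in L^{6/5}$, the transport equation then holds in the sense of distributions.) It is a \emph{Leray solution} if $\rho^0\in L^{6/5}$ and, for all $t\ge0$,
\begin{equation}\label{Leray}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le\frac12\|u^0\|_2^2-\int_0^t\!\!\int\rho u_3 .
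\end{equation}
It is \emph{regular on $[0,T]$} if $\rho^0\in L^1\cap L^\infty$, $u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ and
\[
N_T:=\|u\|_{L^\infty(0,T;L^\infty)}+\|u\|_{L^1(0,T;W^{1,\infty})}+\|\nabla u\|_{L^2(0,T;L^2\cap L^\infty)}+\|\partial_tu\|_{L^2(0,T;L^2)}<\infty .
\]
\end{definition}

By maximal regularity \cite{GS}, a solution with $\rho^0\in L^1\cap L^\infty$ and, say, $u^0\in H^2\cap H^1_{0,\dv}$ is regular as long as it stays in $L^\infty_tH^1\cap L^2_tH^2$. The limit solutions of \cite{E2} are regular on every bounded interval.

\subsection{Assumptions and main results}
We work along a sequence $\eps\to0$, and $M$ is a constant independent of $\eps$.

\begin{assumption}[Bounded mass and energy]\label{A1}
We have $E_\eps(0)+\|f^0_\eps\|_1\le M$. Moreover $u^0_\eps\rightharpoonup u^0$ in $L^2$ and $\rho^0_\eps\to\rho^0$ in $\mathcal D'(\R^3)$.
\end{assumption}

\begin{assumption}[No initial concentration]\label{A2}
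One of the following holds.
\begin{enumerate}
\item[(a)] $\Omega$ is $\R^3_+$ or $\R^3$, and $\|f^0_\eps\|_{1,\infty}\le M$.
\item[(b)] $\Omega=\R^3_+$, $\int x_3\rho^0_\eps\le M$, and for each $\eta>0$ there are functions $0\le h_\eps\le f^0_\eps$ with $\sup_\eps\|h_\eps\|_{1,\infty}<\infty$ and $\sup_\eps\|f^0_\eps-h_\eps\|_1\le\eta$.
\end{enumerate}
\end{assumption}

The last condition in (b) is automatic when $f^0_\eps=f^0$ does not depend on $\eps$: take $h_\eps=\min(f^0,K)\one_{|v|\le K}$ with $K$ large.

\begin{theorem}[Convergence of weak solutions]\label{thm:weak}
Under Assumptions \ref{A1} and \ref{A2}, there are a subsequence and a global weak solution $(\rho,u)$ of \eqref{BNS} with datum $(\rho^0,u^0)$ such that the following holds for all $T,R>0$.
\begin{enumerate}
\item[(i)] $u_\eps\to u$ in $L^2((0,T)\times B_R)$. Uniformly for $t\in[0,T]$, $u_\eps(t)\rightharpoonup u(t)$ in $L^2$ and $\rho_\eps(t)\rightharpoonup\rho(t)$ in $L^1(B_R)$.
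\item[(ii)] $\int_0^T\int_{B_R\times\R^3}|v-u_\eps+e_3|f_\eps\to0$. In particular $F_\eps+\rho_\eps e_3\to0$ in $L^1((0,T)\times B_R)$.
\item[(iii)] In case {\rm(b)}, for all $t\ge0$,
\[
\frac12\|u(t)\|_2^2+\int x_3\rho(t)+\int_0^t\big(\|\nabla u\|_2^2+\|\rho\|_1\big)\le\liminf_{\eps\to0}\mathcal E_\eps(0).
\]
\item[(iv)] If $f^0_\eps$ converges in $L^1$, then $\rho_\eps\to\rho$ in $L^\infty(0,T;L^1)$. In case {\rm(b)} one may take $T=\infty$ here.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal rate]\label{thm:rate}
Let $\Omega$ be $\R^3_+$ or $\R^3$, and let $(\rho,u)$ be regular on $[0,T]$. Assume that
\begin{equation}\label{mom}
\|(1+|v|^2)f^0_\eps\|_{1}+\|(1+|v|^2)f^0_\eps\|_{1,\infty}\le M,
\end{equation}
and set $d_\eps=\eps+\|u^0_\eps-u^0\|_2+\|\rho^0_\eps-\rho^0\|_{H^{-1}(\Omega)}$. There are $\eps_0,C>0$, depending only on $M,N_T,T$, such that for $\eps<\eps_0$ every weak solution of \eqref{VNS} satisfies
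\begin{equation}\label{rate-u}
\sup_{[0,T]}\|u_\eps-u\|_2^2+\int_0^T\|\nabla(u_\eps-u)\|_2^2\le Cd_\eps^2 .
\end{equation}
Moreover, for each $t\le T$ one can write $\rho_\eps(t)-\rho(t)=\theta+\theta'$ with
\begin{equation}\label{rate-rho}
\|\theta\|_{H^{-1}(\Omega)}\le Cd_\eps,\qquad\|\theta'\|_1\le Cd_\eps^2,\qquad|\theta'|\le\rho_\eps(t)+M .
\end{equation}
If $(u^0_\eps,f^0_\eps)=(u^0,f^0)$ and $\rho^0=\int f^0\dd v$, so that $d_\eps=\eps$, then
\begin{equation}\label{lower}
\liminf_{\eps\to0}\frac1\eps\sup_{[0,T]}\|u_\eps-u\|_2\ge\Big\|\mathbb P\int(v+e_3-u^0)f^0\dd v\Big\|_2 .
\end{equation}
\end{theorem}

\begin{theorem}[Uniformity in time]\label{thm:unif}
Let $\Omega=\R^3_+$ and $q>2$. Let $(\rho,u)$ be regular on every bounded interval, with $u^0\in L^1$ and $(1+x_3)^q\rho^0\in L^1\cap L^\infty$. Assume \eqref{mom} and $\|(1+x_3+|v|)^qf^0_\eps\|_{1,\infty}\le M$. Then \eqref{rate-u} and \eqref{rate-rho} hold for all $T$, with
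\[
d_\eps=\eps+\|u^0_\eps-u^0\|_2+\|(1+x_3)^2(\rho^0_\eps-\rho^0)\|_{H^{-1}(\Omega)},
\]
and with $\eps_0$ and $C$ independent of $T$.
\end{theorem}

\begin{remark}
None of these statements has a smallness assumption. When $\rho_\eps$ is bounded, as it is in \cite{E2}, \eqref{rate-rho} gives $\|\theta'\|_2\le Cd_\eps$, hence $\|\rho_\eps-\rho\|_{H^{-1}}\le Cd_\eps$. The right-hand side of \eqref{lower} is nonzero in general, because $\int vf^0\dd v$ can be chosen independently of $(\rho^0,u^0)$. So the order $\eps$ cannot be improved.
\end{remark}

\begin{remark}
In the whole space we need the bound (a), which is also assumed in \cite{E2}, and we obtain a limit in the energy class. We do not prove that this limit satisfies \eqref{Leray}: our estimates do not exclude that a mass $\eps$ falls over a distance $1/\eps$ and releases an energy of order one. In the half-space the wall prevents this.
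\end{remark}

\subsection{Earlier work on hydrodynamic limits}
\begin{itemize}
\item With a Fokker--Planck term in the kinetic equation, high-friction limits go back to Goudon, Jabin and Vasseur \cite{GJV}. Recent results include the quantitative limit of Choi and Jung \cite{CJ} and the two-dimensional large-data result of Li and Wen \cite{LW}. These works use the diffusion in velocity, which is absent here.
\item Without diffusion, Jabin \cite{J} treated a model in which the fluid velocity is given by a smooth kernel. H\"ofer \cite{H} derived the transport--Stokes system from the Vlasov equation coupled to the steady Stokes equations in $\R^3$. For that system, H\"ofer and Schubert \cite{HS} obtained the rate $\eps$ in Wasserstein distance on bounded time intervals, for large data with a velocity moment of order greater than $9$. This is the closest predecessor of Theorem \ref{thm:rate}. There the fluid velocity is Lipschitz, uniformly in $\eps$.
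\item For the Navier--Stokes coupling, Han-Kwan and Michel \cite{HKM} treated several regimes on the torus without gravity, for regular data, and either for short times or under a smallness assumption. Gravity was added in \cite{E2}. Li, Shou and Zhang \cite{LSZ} studied the large-friction limit of a related pressureless two-fluid model.
\end{itemize}
The proofs in \cite{HKM,E2} bound $\rho_\eps$ through a uniform estimate of $\nabla u_\eps$ in $L^1_tL^\infty_x$. No such estimate is available for Leray solutions. To our knowledge, the limit had not been justified in their absence.

\subsection{Strategy of proof}
We do not try to bound $\rho_\eps$. We freeze the initial velocity $v$ and study the map $x\mapsto X_t(x,v)$. Its Jacobian matrix is governed by a Riccati equation, whose blow-up describes the formation of caustics \cite{FFS,WM}. Because $\dv u_\eps=0$, the compression rate of the particles is of order $\eps|\nabla u_\eps|^2$, as Maxey observed formally \cite{Max}. The energy controls precisely the square of the gradient.

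We therefore discard a particle as soon as $\eps\int_0^tg(s,X_s)^2\dd s$ reaches a small threshold, where $g$ is a multiple of the maximal function of $\nabla u_\eps$. The use of maximal functions along trajectories comes from Crippa and De Lellis \cite{CDL}. The remaining particles with a given $v$ never collide, and their Jacobian stays close to $1$. Hence their density is bounded. This bound, in turn, shows that the discarded mass is $O(\eps\int\|\nabla u_\eps\|_2^2)$. Such a small mass exerts a negligible force.

For the rates we use a modulated energy, in the spirit of \cite{GJV,HKM,HS}. The discarded mass is then bounded by $\eps$ times the modulated dissipation, which closes the estimate. We borrow the integration by parts in time of Lemma \ref{lem:beta} from \cite{HKM}. The potential energy and the $H^{-1}$ duality argument come from \cite{E2}, and the use of exit times to gain decay comes from \cite{GHKM,E1,E2}.

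\subsection{Outline}
Section \ref{sec:traj} contains the estimate on trajectories. Section \ref{sec:weak} proves Theorems \ref{thm:intro} and \ref{thm:weak}. Section \ref{sec:brink} estimates the Brinkman force near a regular solution, and Section \ref{sec:rates} deduces Theorems \ref{thm:rate} and \ref{thm:unif}. The appendix establishes the decay of global regular solutions of \eqref{BNS}.

\section{Particle trajectories}\label{sec:traj}

\subsection{Lagrangian representation}
Let $b\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3))$ be divergence free, and consider
\begin{equation}\label{char}
\dot X=V,\qquad\eps\dot V=b(t,X)-e_3-V,\qquad(X_0,V_0)=z .
\end{equation}
This vector field on $\R^6$ belongs to $L^1_tW^{1,1}_{\rm loc}$ and has divergence $-3/\eps$. Its quotient by $1+|z|$ belongs to $L^1_t(L^1+L^\infty)$, because $b\in L^3_{t,x}$. By DiPerna and Lions \cite{DPL}, it has a unique almost everywhere flow, and $(X_t,V_t)_\#1=e^{3t/\eps}$. The flows $(X^n,V^n)$ of the mollified fields converge to it locally in measure, uniformly in $t$.

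We note a consequence. If $\phi_n\to\phi$ in $L^2((0,T)\times\R^3)$, then
\begin{equation}\label{stab}
\int_0^T|\phi_n(t,X^n_t)-\phi(t,X_t)|^2\dd t\to0\quad\text{locally in measure in }z .
\end{equation}
This is clear when $\phi_n=\phi$ is continuous with compact support. The general case follows by density from the bound
\[
\int_0^T\!\!\int_{\{|V^n_t|\le R\}}|\psi(t,X^n_t)|^2\dd z\dd t\le CR^3e^{3T/\eps}\|\psi\|_{L^2_{t,x}}^2 .
\]
The same bound for $(X,V)$ shows that functions in $H^1((0,T)\times\R^3)$ obey the chain rule along almost every trajectory.

Let $k_\eps(t)=\eps^{-1}e^{-t/\eps}$, and let $*$ denote convolution on $[0,t]$. Then
\begin{equation}\label{duh}
V_t=e^{-t/\eps}(v+e_3)-e_3+\big(k_\eps*b(\cdot,X_\cdot)\big)(t).
\end{equation}

For a weak solution of \eqref{VNS} we take $b=u_\eps$. In the half-space, let $\sigma(z)=\inf\{t:(X_t)_3<0\}$; in the whole space, let $\sigma=\infty$. A particle enters $\{x_3<0\}$ with $V_3\le0$, and there $\eps\dot V_3=-1-V_3$. So it never comes back, and the same is true for $\Phi_t$. Consequently
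\begin{equation}\label{rep}
f_\eps(t)=\one_{\Omega\times\R^3}\,(X_t,V_t)_\#f^0_\eps .
\end{equation}
For smooth fields vanishing on $\{x_3\le0\}$, this is the method of characteristics. It extends to $u_\eps$ because renormalized solutions of the linear Vlasov equation with absorption are unique and stable under approximation of the field; see \cite{Mi} and \cite[Appendix A]{EHKM}.

\subsection{A Riccati equation}

\begin{lemma}\label{lem:ric}
Let $Q$ be a $3\times3$ matrix function on $[0,t]$ with $\eps\int_0^t|Q|^2\le\kappa<1/32$. Let $J$ solve
\[
\eps\ddot J+\dot J=QJ,\qquad J(0)=I,\quad\dot J(0)=0 .
\]
Then $J(t)$ is invertible. If $\tr Q=0$, then $|\log\det J(t)|\le3\sqrt\kappa$.
\end{lemma}

\begin{proof}
Let $P$ solve $\eps(\dot P+P^2)+P=Q$ with $P(0)=0$. As long as $\eps|P|\le1/4$,
\[
\frac\eps2\frac{\rm d}{{\rm d}s}|P|^2+|P|^2\le|P||Q|+\frac14|P|^2\le|Q|^2+\frac12|P|^2 .
\]
Hence
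\begin{equation}\label{ric}
\eps^2|P(s)|^2+\eps\int_0^s|P|^2\le2\kappa<\frac1{16}.
\end{equation}
By continuity, $P$ exists on $[0,t]$ and satisfies \eqref{ric} there. The solution of $\dot J=PJ$, $J(0)=I$ is invertible, and it solves the second-order problem of the statement. If $\tr Q=0$, taking the trace of the equation for $P$ gives
\[
\log\det J(t)=\int_0^t\tr P=-\eps\tr P(t)-\eps\int_0^t\tr(P^2).
\]
By \eqref{ric}, the modulus of this quantity is at most $\sqrt{6\kappa}+2\kappa\le3\sqrt\kappa$.
\end{proof}

\subsection{A change of variable outside a set of small mass}

\begin{proposition}\label{prop:key}
Let $0<\delta\le1/400$. Write $b=b_1+w$, where $w\in L^2(0,T;H^1)$ and $\Lambda(t):=\|\nabla b_1(t)\|_\infty$ satisfies $\eps\int_0^T\Lambda^2\le\delta$. There is a nonincreasing family of measurable sets $G_t\subset\R^6$ such that, for all $t\le T$, $0\le h\in L^1(\R^6)$ and $1<p\le\infty$,
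\begin{align}
\|X_{t\#}(h\one_{G_t})\|_p&\le e^{6\sqrt\delta}\|h\|_{1,p}\le2\|h\|_{1,p},\label{good}\\
\int_{G_t^c}h\dd z&\le C\,\frac\eps\delta\,\|h\|_{1,\infty}\int_0^t\|\nabla w\|_2^2 .\label{bad}
\end{align}
The constant $C$ is universal, and the sets $G_t$ do not depend on $h$ or $T$.
\end{proposition}

\begin{proof}
Let $g(t)$ be a large universal multiple of the Hardy--Littlewood maximal function of $|\nabla w(t)|$. It is classical (see \cite[Appendix A]{CDL}) that $\|g(t)\|_2\le C\|\nabla w(t)\|_2$ and that, for $x,x'$ outside a null set,
\[
|\nabla w(x)|\le g(x),\qquad|w(x)-w(x')|\le(g(x)+g(x'))|x-x'| .
\]
We set
\[
G_t=\Big\{z:\ \eps\int_0^tg(s,X_s(z))^2\dd s<\delta\Big\}.
\]

\emph{Step 1: smooth fields.} Mollify $b$ and $g$ in $x$ with the same nonnegative kernel. For all $x,x'$,
\[
|\nabla b^n(x)|\le\Lambda+g^n(x),\qquad|b^n(x)-b^n(x')|\le(\Lambda+g^n(x)+g^n(x'))|x-x'| .
\]
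Define $G^n_t$ like $G_t$, using $g^n$ and $X^n$. Fix $v$, and let $U=\{x:(x,v)\in G^n_t\}$.

Take $x\ne x'$ in $U$, with trajectories $X^n$ and $X'^n$, and let $Z=X^n-X'^n$. The two initial velocities are equal, so $\dot Z(0)=0$. Moreover $\eps\ddot Z+\dot Z=QZ$, where
\[
Q=\frac{(b^n(s,X^n)-b^n(s,X'^n))\otimes Z}{|Z|^2}\qquad(Q=0\text{ if }Z=0).
\]
We have $\eps\int_0^t|Q|^2\le9\delta<1/32$. By Lemma \ref{lem:ric}, $Z(t)=J(t)(x-x')\ne0$. Thus $X^n_t(\cdot,v)$ is injective on $U$.

For $x\in U$, the matrix $\mathrm D_xX^n$ solves the problem of Lemma \ref{lem:ric} with $Q=\nabla b^n(s,X^n_s)$. This matrix is trace free, and $\eps\int_0^t|Q|^2\le4\delta$. Hence $\det\mathrm D_xX^n_t\ge e^{-6\sqrt\delta}$ on $U$. We change variables in $x$, apply H\"older's inequality and integrate in $v$. For $0\le\varphi\in C_c(\R^3)$ this gives
\[
\int_{G^n_t}\varphi(X^n_t)\,h\dd z\le e^{6\sqrt\delta}\|\varphi\|_{p'}\|h\|_{1,p}.
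\]

\emph{Step 2: passage to the limit.} By \eqref{stab}, along a subsequence, $X^n_t\to X_t$ and $\int_0^tg^n(s,X^n_s)^2\dd s\to\int_0^tg(s,X_s)^2\dd s$ for almost every $z$. Therefore $\one_{G_t}\le\liminf\one_{G^n_t}$ almost everywhere. Fatou's lemma and duality give \eqref{good}.

\emph{Step 3: the discarded mass.} For almost every $z\notin G_t$, we have $\eps\int_0^t\one_{G_s}(z)\,g(s,X_s)^2\dd s=\delta$. We integrate against $h$ and use \eqref{good} with $p=\infty$:
\[
\delta\int_{G_t^c}h\le\eps\int_0^t\!\!\int g(s)^2\,X_{s\#}(h\one_{G_s})\dd x\dd s\le2\eps\|h\|_{1,\infty}\int_0^t\|g\|_2^2 .\qedhere
\]
\end{proof}

\section{Energy bounds and convergence of weak solutions}\label{sec:weak}

In this section Assumptions \ref{A1} and \ref{A2} hold, and we apply Proposition \ref{prop:key} with $b_1=0$ and $w=u_\eps$.

\subsection{Uniform bounds}

\begin{lemma}\label{lem:energy}
For each $T$, we have $\sup_{[0,T]}E_\eps+\int_0^TD_\eps\le C_T$, with $C_T$ independent of $\eps$. In case {\rm(b)},
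\begin{equation}\label{Etot}
\mathcal E_\eps(t)+\int_0^tD_\eps\le\mathcal E_\eps(0).
\end{equation}
\end{lemma}

\begin{proof}
In case (b), \eqref{rep} gives
\[
\int_0^t\!\!\int v_3f_\eps=\int\big((X_{\min(t,\sigma)})_3-x_3\big)f^0_\eps\dd z=\int x_3\rho_\eps(t)-\int x_3\rho^0_\eps .
\]
Together with \eqref{E2}, this is \eqref{Etot}.

In case (a), take $\delta=1/400$ and set $W(t)=E_\eps(t)+\int_0^tD_\eps$. By \eqref{good} with $p=2$ and by \eqref{bad},
\begin{align*}
\int|v|f_\eps(s)&\le\int|v-u_\eps|f_\eps(s)+\int_{G_s}|u_\eps(s,X_s)|f^0_\eps+\int_{G_s^c\cap\{\sigma>s\}}|V_s|f^0_\eps\\
&\le\sqrt{MD_\eps}+2M\|u_\eps\|_2+(C\eps MW)^{1/2}(2E_\eps/\eps)^{1/2}\\
&\le\tfrac12D_\eps(s)+C(1+W(s)).
\end{align*}
The powers of $\eps$ have cancelled. We conclude with \eqref{E2} and Gr\"onwall's lemma.
\end{proof}

Since $\|F_\eps\|_1\le\sqrt{MD_\eps}$, the functions $t\mapsto\int u_\eps\cdot\varphi$ are equicontinuous for each divergence-free test field $\varphi$. The usual compactness argument for Leray solutions then gives a subsequence and a limit $u$ in the energy class such that, for all $T$ and $R$,
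\begin{equation}\label{convu}
u_\eps\to u\quad\text{in }C_w([0,T];L^2)\text{ and in }L^2((0,T)\times B_R),\qquad \nabla u_\eps\rightharpoonup\nabla u\quad\text{in }L^2((0,T)\times\R^3).
\end{equation}
We fix this subsequence. From now on in this section, $\delta=\sqrt\eps$.

\subsection{The limit of the retained particles}
Let $r_t=V_t-u_\eps(t,X_t)+e_3$.

\begin{lemma}\label{lem:linear}
Let $h_\eps\ge0$ satisfy $\|h_\eps\|_{1,\infty}+\int(1+\eps|v|^2)h_\eps\le K$ and $\int h_\eps\dd v\rightharpoonup\varrho^0$ in $L^2$. Set $h'_\eps=h_\eps\one_{G_T}$ and $\varrho_\eps(t)=X_{t\#}h'_\eps$. Then $\|h_\eps-h'_\eps\|_1\to0$, $\varrho_\eps\to\Phi_{t\#}\varrho^0$ in $C_w([0,T];L^2(\R^3))$, and
\begin{equation}\label{slip}
\int_0^T\!\!\int\zeta(X_t)|r_t|h'_\eps\dd z\dd t\to0\qquad\text{for all }0\le\zeta\in C_c^\infty(\R^3).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bad}, $\|h_\eps-h'_\eps\|_1\le C\sqrt\eps$. By \eqref{good}, $\varrho_\eps(t)\le2K$ for $t\le T$. Then \eqref{duh} and Young's inequality give
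\begin{equation}\label{V2}
\int_0^T\!\!\int|V_t|^2h'_\eps\le C\int(\eps|v|^2+1+T)h_\eps+CK\int_0^T\|u_\eps\|_2^2\le C .
\end{equation}
Let $\tilde u\in C_c^\infty([0,T]\times\R^3)$ and $\xi_t=\zeta(X_t)(V_t-\tilde u(t,X_t)+e_3)$. By \eqref{char},
\[
|\eps\dot\xi+\xi|\le\zeta(X)|u_\eps-\tilde u|(t,X)+C\eps(1+|V|^2),
\]
where $C$ depends on $\zeta$ and $\tilde u$. We have $\int_0^T|\xi|\le\eps|\xi_0|+\int_0^T|\eps\dot\xi+\xi|$ and $\eps\int|\xi_0|h_\eps\le C\sqrt\eps$. With \eqref{V2} and \eqref{convu}, this yields
\[
\limsup_{\eps\to0}\int_0^T\!\!\int\zeta(X_t)|r_t|h'_\eps\le4K\|\zeta(u-\tilde u)\|_{L^1((0,T)\times\R^3)} .
\]
The right-hand side can be made arbitrarily small, which proves \eqref{slip}.

Finally, on $(0,T)\times\R^3$,
\[
\partial_t\varrho_\eps+\dv[\varrho_\eps(u_\eps-e_3)]=-\dv X_{t\#}(r_th'_\eps).
\]
The family $\varrho_\eps$ is bounded in $L^1\cap L^\infty$, and it is weakly equicontinuous in time by \eqref{V2}. By \eqref{convu} and \eqref{slip}, each of its limit points is a bounded solution of the transport equation with field $u-e_3$ and datum $\varrho^0$. Such a solution is unique and equals $\Phi_{t\#}\varrho^0$ \cite{DPL}.
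\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Fix $\eta>0$ and take $h_\eps$ as in Assumption \ref{A2}; in case (a), take $h_\eps=f^0_\eps$. Every subsequence has a further subsequence along which $\int h_\eps\dd v\rightharpoonup\varrho^0$. Then $\rho^0-\varrho^0$ is a nonnegative measure of mass at most $\eta$. As $\eta$ is arbitrary, $\rho^0\in L^1$. Set $\rho(t)=\one_\Omega\Phi_{t\#}\rho^0$.

The mass of $f^0_\eps-h'_\eps$ is at most $\eta+o(1)$. By Lemma \ref{lem:linear}, for every bounded $\varphi$ with bounded support,
\[
\limsup_{\eps\to0}\sup_{t\le T}\Big|\int\varphi\,(\rho_\eps-\rho)(t)\Big|\le2\eta\|\varphi\|_\infty .
\]
We use \eqref{slip} for $h'_\eps$, and the Cauchy--Schwarz inequality with Lemma \ref{lem:energy} for $f^0_\eps-h'_\eps$. This gives
\[
\limsup_{\eps\to0}\int_0^T\!\!\int_{B_R\times\R^3}|v-u_\eps+e_3|f_\eps\le\sqrt{\eta TC_T}+\eta T .
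\]
Letting $\eta\to0$ proves (i) and (ii). These convergences allow us to pass to the limit in the fluid equation, so $(\rho,u)$ is a weak solution of \eqref{BNS}.

Since $|v-u_\eps|^2\ge1-2|v-u_\eps+e_3|$, (i) and (ii) imply
\[
\liminf_{\eps\to0}\int_0^t\!\!\int|v-u_\eps|^2f_\eps\ge\int_0^t\|\rho\|_1 .
\]
The other terms of \eqref{Etot} are lower semicontinuous, and (iii) follows.

For (iv), we show that $X_{t\#}h\to\Phi_{t\#}\int h\dd v$ in $L^\infty(0,T;L^1(\R^3))$ for each fixed $h\in L^1(\R^6)$. Both sides are linear contractions of $h$ in $L^1$. So this statement implies (iv) for finite $T$, and it suffices to prove it for $h=h_1(x)h_2(v)$, where $h_1,h_2\ge0$ are bounded and compactly supported and $\int h_2=1$. Let $\varrho(t)=\Phi_{t\#}h_1$. By \eqref{good},
\[
\|\varrho_\eps(t)\|_2\le e^{6\eps^{1/4}}\|h_1\|_2=e^{6\eps^{1/4}}\|\varrho(t)\|_2 .
\]
The set $\{\varrho(t)\}_{t\le T}$ is compact in $L^1\cap L^2$. The weak convergence of Lemma \ref{lem:linear} is therefore strong in $L^2$, uniformly in $t$. Since $\int\varrho_\eps\le\int\varrho$, we also get $\|\varrho_\eps-\varrho\|_1\le2\|(\varrho-\varrho_\eps)_+\|_1\to0$ uniformly in $t$.

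In case (b), the masses $\|\rho_\eps(t)\|_1$ and $\|\rho(t)\|_1$ are nonincreasing, and (iii) gives $\|\rho(T)\|_1\le C/T$. Hence $\limsup_\eps\sup_{t\ge T}\|\rho_\eps(t)-\rho(t)\|_1\le2C/T$, and the convergence is uniform on $\R_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Assumptions \ref{A1} and \ref{A2}(b) hold, and $\mathcal E_\eps(0)\to\frac12\|u^0\|_2^2+\int x_3\rho^0$. Since $f^0\in L^\infty$ and $|v|^2f^0\in L^1$, we have $\rho^0\in L^{5/3}$. Integrating along $\Phi_t$ up to the exit time gives
\[
\int x_3\rho(t)-\int x_3\rho^0=\int_0^t\!\!\int\rho\,(u_3-1).
\]
With this identity, (iii) becomes \eqref{Leray}.
\end{proof}

\section{Estimates of the Brinkman force near a regular solution}\label{sec:brink}

In this section $(\rho,u)$ is regular on $[0,T]$ and \eqref{mom} holds. We allow $T=\infty$ provided that $N_\infty<\infty$. \emph{The constants depend only on $M$ and $N_T$, and not otherwise on $T$.}

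\subsection{The modulated energy}
Let $w=u_\eps-u$ and $\Lambda=\|\nabla u\|_\infty$. For $\eps N_T^2\le1/400$, we apply Proposition \ref{prop:key} with $b_1=u$ and $\delta=1/400$. For a function $\phi$ of $z$ we write
\[
[\phi]_G=\Big(\int_G|\phi|^2f^0_\eps\dd z\Big)^{1/2},\qquad[\phi]=[\phi]_{\R^6}.
\]
We use \eqref{good} with $p=\infty$, then with $p=3/2$ and Sobolev's inequality, and finally \eqref{bad}. For $\varphi\in H^1(\R^3)$ this gives
\begin{equation}\label{basic}
[(1+|v|)\varphi(X_s)]_{G_s}\le C\|\varphi\|_2,\qquad[\varphi(X_s)]_{G_s}\le C\|\nabla\varphi\|_2,\qquad[1+|v|]^2_{G_s^c}\le C\eps\int_0^s\|\nabla w\|_2^2 .
\end{equation}
Along each trajectory, define
\[
\omega_s=w(s,X_s),\qquad y=k_\eps*\omega,\qquad\beta_s=V_s-y_s-u(s,X_s)+e_3 .
\]
Thus $y$ is the part of the particle velocity created by $w$, and $y_0=0$. We set
\[
\cH=\|w\|_2^2+\eps[y]^2,\qquad\cD=\|\nabla w\|_2^2+[y-\omega]^2,\qquad Y(t)=\sup_{[0,t]}\cH+\int_0^t\cD .
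\]
The quantity $Y(t)$ is finite. Indeed $\int_0^t[\omega]^2<\infty$, because $u$ is bounded and $E_\eps$, $D_\eps$ are locally integrable.

\begin{lemma}\label{lem:mod}
For all finite $t\le T$,
\[
\frac12\cH(t)+\int_0^t\cD\le\frac12\|w(0)\|_2^2+\int_0^t\Lambda Y+\cR_1(t)+\cR_2(t),
\]
where $\cR_1(t)=\int_0^t\int\omega\cdot\beta\,f^0_\eps\dd z\dd s$ and $\cR_2(t)=-\int_0^t\int w_3(\rho_\eps-\rho)\dd x\dd s$.
\end{lemma}

\begin{proof}
For fixed $\eps$, $\rho_\eps\in L^\infty_t(L^1\cap L^{5/3})$. Hence $F_\eps\in L^2_t(L^1\cap L^{5/4})\subset L^2_tH^{-1}$. As $u$ is bounded and $\partial_tu\in L^2_tL^2$, each of $u$ and $u_\eps$ is an admissible test function in the equation of the other. Together with \eqref{E1}, the classical weak--strong computation \cite{Se} gives
\[
\frac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\le\frac12\|w(0)\|_2^2+\int_0^t\Lambda\|w\|_2^2+\int_0^t\!\!\int(F_\eps+\rho e_3)\cdot w .
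\]
Since $w$ vanishes outside $\Omega$, \eqref{rep} gives
\[
\int F_\eps\cdot w\dd x=\int\omega\cdot(y-\omega+\beta-e_3)f^0_\eps\dd z .
\]
Finally $\eps\dot y=\omega-y$, so that $\omega\cdot(y-\omega)=-\frac\eps2\frac{\rm d}{{\rm d}s}|y|^2-|y-\omega|^2$.
\end{proof}

\subsection{The inertial remainder}

\begin{lemma}\label{lem:beta}
There is a function $\lambda(s)$ with $\|\lambda\|_{L^1\cap L^\infty(0,T)}\le C$ such that $|\beta_s|\le\lambda(s)(1+|v|)$. Moreover $\beta=\beta^0+\beta^1$, where $\beta^0_s=e^{-s/\eps}(v+e_3-u^0(x))$, and
\begin{gather}
[\beta^0_s]\le Ce^{-s/\eps},\qquad\int_0^t[y_s]_{G_s}^2\dd s\le CY(t),\qquad\int_0^t[\beta^1_s]_{G_s}^2\dd s\le C\eps^2(1+Y(t)),\label{betaest}\\
\int_{G_s^c}|\omega_s|(1+|v|)f^0_\eps\dd z\le CY(s)+C\sqrt{\eps Y(s)\cD(s)},\label{badwork}\\
\cR_1(t)\le C\eps\sqrt{Y(t)}+C\sqrt\eps\,Y(t)+C\int_0^t\lambda Y .\label{R1}
\end{gather}
\end{lemma}

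\begin{proof}
By \eqref{duh},
\[
\beta_s=e^{-s/\eps}(v+e_3)+\big(k_\eps*u(\cdot,X_\cdot)\big)(s)-u(s,X_s).
\]
So we may take $\lambda=e^{-s/\eps}+\|u\|_\infty+k_\eps*\|u\|_\infty$. It follows that $|V_s|\le C(1+|v|)+|y_s|$. An integration by parts in time gives
\[
\beta^1=-\eps\,k_\eps*\big((\partial_tu+V\cdot\nabla u)(\cdot,X_\cdot)\big).
\]
The sets $G_s$ decrease with $s$. Minkowski's inequality and \eqref{basic} therefore give
\[
[y_s]_{G_s}\le C\big(k_\eps*\|\nabla w\|_2\big)(s),\qquad[y_s]_{G_s}\le C\sup_{[0,s]}\|w\|_2\le C\sqrt{Y(s)},
\]
and then
\[
[\beta^1_s]_{G_s}\le C\eps\,k_\eps*\big(\|\partial_tu\|_2+\|\nabla u\|_2+\Lambda\sqrt Y\big)(s).
\]
Young's convolution inequality yields \eqref{betaest}.

Next, $[\omega]\le[y]+[y-\omega]\le\sqrt{Y/\eps}+\sqrt\cD$, while $[1+|v|]_{G_s^c}\le C\sqrt{\eps Y(s)}$ by \eqref{basic}. This gives \eqref{badwork}.

To estimate $\cR_1$, we split the integral at time $s$ between $G_s$ and $G_s^c$. On $G_s$ we use $[\omega_s]_{G_s}\le C\|w\|_2$ against $\beta^0$, and $[\omega_s]_{G_s}\le C\|\nabla w\|_2$ against $\beta^1$. The contribution is at most $C\eps\sqrt{Y(t)}\sqrt{1+Y(t)}$. By \eqref{badwork}, the contribution of $G_s^c$ is at most $C\int_0^t\lambda Y+C\sqrt\eps\|\lambda\|_{L^2}Y(t)$.
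\end{proof}

\subsection{Comparison of the densities}
For a function $h$ of $z$, we write $\Phi_{s\#}h$ for $\Phi_{s\#}\int h\dd v$. Given a set $\cB\subset\R^6$, we have $\rho_\eps(s)-\rho(s)=\theta_s+\theta'_s$ in $\Omega$, where
\begin{equation}\label{split}
\theta_s=(X_{s\#}-\Phi_{s\#})(f^0_\eps\one_{\cB^c})+\Phi_{s\#}(\rho^0_\eps-\rho^0),\qquad
\theta'_s=(X_{s\#}-\Phi_{s\#})(f^0_\eps\one_{\cB}).
\end{equation}
In $\Omega$ we have $|\theta'_s|\le\rho_\eps(s)+M$. Also $\|\theta'_s\|_1\le2\int_\cB f^0_\eps$.

\begin{lemma}\label{lem:dens}
Let $\varphi\in H^1_0(\Omega)$ and $0\le h\le f^0_\eps\one_{G_s}$. Then
\begin{align}
\Big|\int\varphi\,(X_{s\#}-\Phi_{s\#})h\Big|&\le C\|h\|_{1,\infty}^{1/2}(1+s)^{1/2}\big(\eps+\sqrt{Y(s)}\big)\|\nabla\varphi\|_2,\label{dens1}\\
\Big|\int\varphi\,\Phi_{s\#}(\rho^0_\eps-\rho^0)\Big|&\le C\|\rho^0_\eps-\rho^0\|_{H^{-1}(\Omega)}\|\varphi\|_{H^1}.\label{dens2}
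\end{align}
In the half-space, the left-hand side of \eqref{dens2} is also at most
\[
C(1+s)^{-2}\|(1+x_3)^2(\rho^0_\eps-\rho^0)\|_{H^{-1}(\Omega)}\|\varphi\|_{H^1}.
\]
\end{lemma}

\begin{proof}
We may assume $\varphi\in C_c^\infty(\Omega)$. For $\tau\le s$, let $\psi(\tau)=\varphi\circ\Phi_s\circ\Phi_\tau^{-1}$. This function is Lipschitz and solves $\partial_\tau\psi+(u-e_3)\cdot\nabla\psi=0$. It satisfies $\|\psi(\tau)\|_2=\|\varphi\|_2$ and $\|\nabla\psi(\tau)\|_2\le e^{N_T}\|\nabla\varphi\|_2$. By the chain rule,
\[
\varphi(X_s)-\varphi(\Phi_s(x))=\int_0^s\nabla\psi(\tau,X_\tau)\cdot(y_\tau+\beta_\tau)\dd\tau .
\]
We integrate against $h$. By the Cauchy--Schwarz inequality and \eqref{good}, the result is at most
\[
C\|h\|_{1,\infty}^{1/2}\|\nabla\varphi\|_2\int_0^s[y_\tau+\beta_\tau]_{G_\tau}\dd\tau .
\]
Now \eqref{betaest} gives \eqref{dens1}.

The function $\psi(0)=\varphi\circ\Phi_s$ belongs to $H^1_0(\Omega)$, because $\Phi$ never enters $\Omega$ from outside. This gives \eqref{dens2}. In the half-space, $\psi(0)$ also vanishes for $x_3\le s-N_T$. Therefore $\|(1+x_3)^{-2}\psi(0)\|_{H^1}\le C(1+s)^{-2}\|\varphi\|_{H^1}$, which gives the last claim.
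\end{proof}

\section{Rates of convergence}\label{sec:rates}

In both theorems, it is enough to find $\mu\ge0$, bounded in $L^1(0,T)$ independently of $\eps$, such that for all $t$
\begin{equation}\label{goal}
\cR_2(t)\le\frac14\int_0^t\cD+\frac1{16}Y(t)+Cd_\eps^2+\int_0^t\mu Y .
\end{equation}
Indeed, for small $\eps$, Lemma \ref{lem:mod} and \eqref{R1} then give
\[
\frac12\cH(t)+\frac34\int_0^t\cD\le\frac18Y(t)+Cd_\eps^2+C\int_0^t(\Lambda+\lambda+\mu)Y .
\]
The right-hand side is nondecreasing in $t$, so $Y(t)$ is at most four times this quantity. Gr\"onwall's lemma yields
\begin{equation}\label{Yfinal}
Y(T)\le Cd_\eps^2,
\end{equation}
which contains \eqref{rate-u}.

\subsection{Bounded time intervals}

\begin{proof}[Proof of \eqref{rate-u} and \eqref{rate-rho}]
Here the constants may depend on $T$. At time $s$, we use \eqref{split} with $\cB=G_s^c$. Lemma \ref{lem:dens} and \eqref{basic} give
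\begin{equation}\label{thetas}
\|\theta_s\|_{H^{-1}(\Omega)}\le C\big(d_\eps+\sqrt{Y(s)}\big),\qquad\|\theta'_s\|_1\le C\eps Y(s).
\end{equation}
The function $\Phi_{s\#}(f^0_\eps\one_\cB)$ is bounded by $M$ and has mass at most $C\eps Y(s)$. Its $L^2$ norm is thus at most $C\sqrt{Y(s)}$. With \eqref{badwork}, we obtain
\[
\Big|\int w_3(\rho_\eps-\rho)\Big|\le C\big(\sqrt Y+\sqrt\cD\big)\big(d_\eps+\sqrt Y\big)\le\frac14\cD+Cd_\eps^2+CY .
\]
This is \eqref{goal} with a constant $\mu$. Hence \eqref{Yfinal} holds, and \eqref{rate-rho} follows from \eqref{thetas}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of \eqref{lower}]
Now $Y(T)\le C\eps^2$. Let $\varphi$ be a divergence-free test field and $t=\sqrt\eps$. Subtracting the two fluid equations gives
\begin{align*}
\int w(t)\cdot\varphi={}&\int_0^t\!\!\int\Big(w\cdot\Delta\varphi+(u_\eps\otimes u_\eps-u\otimes u):\nabla\varphi-(\rho_\eps-\rho)\varphi_3\Big)\\
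&+\int_0^t\!\!\int\varphi(X_s)\cdot(y-\omega+\beta^1+\beta^0)f^0\dd z\dd s .
\end{align*}
The first line is $O(\eps t)$ by \eqref{rate-u} and \eqref{rate-rho}. The term $y-\omega$ contributes $O(\eps\sqrt t)$, and so does $\beta^1$ on $G_s$, by \eqref{betaest}. On $G_s^c$ we have $|\beta^1|\le C(1+|v|)$, and the contribution is $O(\eps^3)$ by \eqref{basic}.

Finally, $[V_s]\le C+[y_s]\le C$, so $[\varphi(X_s)-\varphi(x)]\le Cs$. The term $\beta^0$ therefore contributes $\eps\int\varphi(x)\cdot(v+e_3-u^0)f^0\dd z+O(\eps^2)$. We have shown that
\[
\frac1\eps\int w(\sqrt\eps)\cdot\varphi\longrightarrow\int\varphi(x)\cdot(v+e_3-u^0)f^0\dd z .
\]
It remains to take the supremum over $\|\varphi\|_2\le1$.
\end{proof}

\subsection{Uniformity in time}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
By Proposition \ref{prop:decay} below, $N_\infty<\infty$. So Section \ref{sec:brink} applies with $T=\infty$. Let $a(z)=1+x_3+|v|+N_\infty$. By \eqref{duh},
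\begin{equation}\label{height}
(X_s)_3\le a-s+\int_0^sy_3,\qquad(\Phi_s(x))_3\le a-s .
\end{equation}
Fix $t$ and a number $L\ge2$, to be chosen independently of $t$ and $\eps$. For all $s\le t$, we use \eqref{split} with the same set
\[
\cB=G_t^c\cup\{z:\ La(z)<\min(\sigma(z),t)\}.
\]
In other words, we now also discard the particles that are late in reaching the wall. Constants written $C$ do not depend on $L$.

\emph{Step 1: the mass of $\cB$.} Let $z\in\cB\cap G_t$. The particle has not left at time $La$, so \eqref{height} gives
\[
(L-1)a\le\int_0^{La}|y|\le(La)^{1/2}\Big(\int_0^t|y|^2\Big)^{1/2}.
\]
Hence $a\le\frac4L\int_0^t|y|^2$. We use \eqref{betaest} on $\cB\cap G_t$, and \eqref{bad} with $h=af^0_\eps$ on $G_t^c$. This gives
\begin{equation}\label{massB}
\int_\cB af^0_\eps\le C\Big(\eps+\frac1L\Big)Y(t).
\end{equation}

\emph{Step 2: the term $\theta'$.} Let $t'=\min(t,\sigma)$. We have $\omega=0$ after time $\sigma$, and $(X_{t'})_3\ge0$. By \eqref{height}, almost every particle satisfies
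\[
-\int_0^t\omega_3\le-\int_0^{t'}y_3+\int_0^{t'}|y-\omega|\le a+\int_0^{t'}\big(|y-\omega|-1\big)\le a+\frac14\int_0^t|y-\omega|^2 .
\]
Next, let $\pi_s=\one_\Omega\Phi_{s\#}(f^0_\eps\one_\cB)$. Then $\|\pi_s\|_{3/2}\le M$, and $\int_0^t\|\pi_s\|_1\dd s\le\int_\cB af^0_\eps$ by \eqref{height}. The inequalities of Cauchy--Schwarz and Sobolev give
\[
\int_0^t\!\!\int|w|\pi_s\le C\sqrt{Y(t)}\Big(\int_\cB af^0_\eps\Big)^{1/2}.
\]
With \eqref{massB}, we obtain
\[
-\int_0^t\!\!\int w_3\theta'_s\le\frac14\int_0^t\cD+C\Big(\eps+\frac1L\Big)^{1/2}Y(t).
\]
We fix $L$ large and $\eps_0$ small, so that the last term is at most $Y(t)/32$.

\emph{Step 3: the term $\theta$.} Let $z\notin\cB$ and $s\le t$. If $X_s\in\Omega$ or $\Phi_s(x)\in\Omega$, then $s\le La$. So, in $\Omega$, we may replace $f^0_\eps\one_{\cB^c}$ in \eqref{split} by $h=f^0_\eps\one_{\cB^c}\one_{a\ge s/L}$. This function satisfies $h\le f^0_\eps\one_{G_s}$ and $\|h\|_{1,\infty}\le C_L(1+s)^{-q}$. Lemma \ref{lem:dens} gives
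\begin{equation}\label{thetadecay}
\Big|\int\varphi\,\theta_s\Big|\le C_L(1+s)^{\frac{1-q}2}\big(\eps+\sqrt{Y(s)}\big)\|\nabla\varphi\|_2+C(1+s)^{-2}d_\eps\|\varphi\|_{H^1}.
\end{equation}
We take $\varphi=w_3(s)$ and integrate in time. Since $q>2$,
\[
\Big|\int_0^t\!\!\int w_3\theta_s\Big|\le\frac1{32}Y(t)+C_Ld_\eps^2+C_L\int_0^t(1+s)^{1-q}Y(s)\dd s .
\]

Steps 2 and 3 prove \eqref{goal} with $\mu=C_L(1+s)^{1-q}\in L^1(\R_+)$. Thus \eqref{Yfinal} holds with $T=\infty$. The bounds \eqref{rate-rho} follow from \eqref{massB} and from \eqref{thetadecay} at $s=t$.
\end{proof}

\appendix
\section{Decay of global regular solutions in the half-space}

\begin{proposition}\label{prop:decay}
Let $(\rho,u)$ be as in Theorem \ref{thm:unif}. Then $N_\infty<\infty$.
\end{proposition}

\begin{proof}
Let $\mathsf A$ be the Stokes operator on $\R^3_+$. We use the following estimates, valid for $1<p\le r<\infty$ \cite{U,BM}:
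\[
\|\nabla^2\phi\|_p\le C\|\mathsf A\phi\|_p,\qquad
\|\nabla^je^{-t\mathsf A}\mathbb P\phi\|_r\le Ct^{-\frac j2-\frac32(\frac1p-\frac1r)}\|\phi\|_p\quad(j=0,1),
\]
together with the analyticity of the semigroup in $L^p$.

\emph{Step 1: decay of $\rho$.} The energy identity says that
\[
\frac12\|u(t)\|_2^2+\int x_3\rho(t)+\int_0^t\big(\|\nabla u\|_2^2+\|\rho\|_1\big)
\]
is constant. As $\rho$ is bounded, $\|\nabla u\|_2^2$ and $\|\rho\|_2^2$ are integrable on $\R_+$. Testing the equation with $\mathsf Au$ gives
\[
\frac{\rm d}{{\rm d}t}\|\nabla u\|_2^2+c\|\nabla^2u\|_2^2\le C\|\nabla u\|_2^6+C\|\rho\|_2^2 .
\]
We integrate from large times at which $\|\nabla u\|_2$ is small. A continuity argument shows that $\|\nabla u(t)\|_2\to0$ and that $\nabla^2u\in L^2(\R_+;L^2)$. Since $\|u\|_\infty^2\le C\|\nabla u\|_2\|\nabla^2u\|_2$, we get $u\in L^2(\R_+;L^\infty)$. The equation then gives $\partial_tu\in L^2(\R_+;L^2)$. Moreover $(\Phi_t(x))_3\le x_3-t/2+C$, so that
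\[
\|\rho(t)\|_1+\|\rho(t)\|_\infty\le C(1+t)^{-q}.
\]

\emph{Step 2: decay of the energy.} Let $\alpha=9/16$. We use Duhamel's formula, with the $L^{8/7}\to L^2$ bound for $u^0$ and $\rho$, and with the dual bound $\|e^{-t\mathsf A}\mathbb P\dv\phi\|_2\le Ct^{-3/4}\|\phi\|_{3/2}$ for $u\otimes u$. For $t\ge1$,
\[
\|u(t)\|_2\le Ct^{-\alpha}+C\int_0^t(t-s)^{-3/4}\|\nabla u(s)\|_2\|u(s)\|_2\dd s .
\]
Let $S(t)=\sup_{s\le t}(1+s)^\alpha\|u(s)\|_2$. The integral over $(0,t/2)$ is at most $Ct^{-3/4}S(t)$, because $\alpha>1/2$. The integral over $(t/2,t)$ is $o(t^{-\alpha})S(t)$, because the kernel belongs to $L^1+L^2$ and $\|\nabla u\|_2$ tends to zero in $L^\infty\cap L^2(t/2,\infty)$. Hence $S$ is bounded. It follows that
\[
\int_t^\infty\|\nabla u\|_2^2\le\frac12\|u(t)\|_2^2+\int_t^\infty\|\rho\|_2\|u\|_2\le C(1+t)^{-2\alpha}.
\]
Summing over dyadic intervals gives $\|\nabla u\|_2\in L^1(\R_+)$.

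\emph{Step 3: the Lipschitz norm.} For $\tau\le1$, the Gagliardo--Nirenberg inequality gives
\[
\|\nabla^je^{-\tau\mathsf A}\mathbb P\phi\|_\infty\le C\tau^{-\frac14-\frac j2}\|\phi\|_6\qquad(j=0,1).
\]
So $\ell(t)=\|u(t)\|_{W^{1,\infty}}$ satisfies, for $t\ge1$,
\[
\ell(t)\le C\|\nabla u(t-1)\|_2+C\int_{t-1}^t(t-s)^{-3/4}\big(\|\nabla u(s)\|_2\,\ell(s)+\|\rho(s)\|_6\big)\dd s .
\]
We know that $\ell\in L^2_{\rm loc}$ and that $\|\nabla u(s)\|_2\to0$. Young's inequality and absorption give $\ell\in L^1\cap L^2(\R_+)$. The same inequality holds for $\|u(t)\|_\infty$ with the square-integrable kernel $(t-s)^{-1/4}$, so $u$ is bounded.
\end{proof}

\end{document}
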